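\documentclass[a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\U}{\mathfrak U}
\newcommand{\ev}{{\bar0}}
\newcommand{\odd}{{\bar1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vrho}{\varrho}
\newcommand{\defi}{\coloneqq}
\newcommand{\Dual}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{theoa}{Theorem A}
\newtheorem*{theob}{Theorem B}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\title{The super Cartan--Helgason theorem without integration}
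\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alldridge and Schmittner extended the Cartan--Helgason theorem to reductive
symmetric superpairs of even type by computing the Harish-Chandra
$c$-function. We give a short algebraic proof, based on the quadratic Casimir
element and one calculation in rank one. The hypothesis that the highest
weight be `high enough' has to carry the $\vrho$-shift which the $c$-function
dictates: an example for $\mf{gl}^{1|4}$ shows that the statement is false as
originally printed.
\end{abstract}

\keywords{Cartan--Helgason Theorem, Casimir element, linkage, spherical
representation, symmetric superpair.}

\maketitle

\section*{Introduction}

Consider a real reductive group $G=KAN$, and put $M=Z_K(\mf a)$. By the
Cartan--Helgason Theorem \cite[Chapter V, Theorem 4.1]{Hel84}, a
finite-dimensional irreducible representation has a non-zero $K$-fixed vector
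exactly when $M$ fixes its highest weight vector. The $K$-fixed vector is
found by averaging over $K$, and it is non-zero for reasons of positivity.

For supergroups, there is no positivity, and the average may vanish.
Alldridge and Schmittner \cite{AS} dealt with this by evaluating it. The
purpose of this note is to prove their theorem with no integration at all.
Here, $(G,K)$ is a reductive symmetric pair of supergroups of even type, in
the generality of \cite{AS}; see Theorem \ref{thm:main}.

\begin{theoa}
Let $V$ be a finite-dimensional irreducible $G$-representation with highest
weight $\lambda$. If $V^K\neq0$, then $V^K$ and $V^N$ are one-dimensional and
$M$ acts trivially on $V^N$. If $M$ acts trivially on $V^N$ and $\lambda$ is
high enough, then $V^K\neq0$.
\end{theoa}

Write $\nu_\alpha=\Dual\nu\alpha/\Dual\alpha\alpha$, let $m_\alpha$ be the
super-dimension of $\g^\alpha$, and let $\vrho$ be the Weyl vector. We call
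$\lambda$ \emph{high enough} if every odd indivisible positive restricted root
$\alpha$ satisfies $\Dual{\lambda+\vrho}\alpha>0$ when it is isotropic, and
\[
  (\lambda+\vrho)_\alpha+\tfrac12m_\alpha+m_{2\alpha}>0,\qquad
  (\lambda+\vrho)_\alpha+\tfrac12m_\alpha+1>0
\]
when it is not. These are the conditions which one reads off from the formula
for $c(\lambda+\vrho)$ in \cite[Theorem B]{AS}. For simple roots, they are the
conditions printed in \cite[Definition 2.2]{AS}. For other roots, they differ
in general (Remark \ref{rm:shift}). We therefore do not prove the sufficiency
statement as printed, and it cannot be proved (Proposition \ref{pro:example}).

\begin{prop*}
For the pair $(\mf{gl}^{1|4},\mf{osp}^{1|4})$, the representation
$S^3(\C^{1|4})$ satisfies the printed hypotheses of
\cite[Theorem 2.3 (2)]{AS}, but is not spherical.
\end{prop*}

Our argument takes place among the formal superfunctions on $K\backslash G$.
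For each $\mu\in\mf a^*$, these contain one line $\C f_\mu$ of
$\mf n$-invariants of weight $\mu$, and it suffices to show that $f_\lambda$
generates a simple module. The role of the $c$-function is taken over by a
linkage principle for the little Weyl group $W$ (Theorem \ref{thm:linkage}).

\begin{theob}
Assume that $\lambda+\vrho$ avoids the finitely many hyperplanes of
Definition \ref{dfn:typical}. If $f_\mu\in\U(\g)f_\lambda$, then
$\mu+\vrho\in W(\lambda+\vrho)$.
\end{theob}

As the form on $\mf a^*$ is indefinite, the eigenvalue of the Casimir element
does not separate the weights in question. It does so once $\lambda$ is
deformed, and the resulting spectral projection survives in the limit, because
poles can be detected in codimension one. Induced representations, Berezin
integrals and their boundary terms, the Gindikin--Karpelevic formula, and the
rank one $c$-functions of \cite{AP}, on all of which \cite{AS} depends, are
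not needed. Apart from textbook Lie theory, we quote only two facts on the
shape of the restricted root system, (R1) and (R2) below.

\bigskip\noindent
The closest earlier work besides \cite{AS} is Sherman's \cite{She25}. He
determines when the module $\U(\g)f_\lambda$ is finite-dimensional, using
singular reflections and the list of rank one pairs. Subsection \ref{ss:walls}
follows his strategy, with a uniform calculation in place of the list. That
calculation is a super version of the $\mathrm{SU}(2,1)$ reduction of Helgason
and Schiffmann \cite[Chapter IX, \S3]{Hel78}. Sherman also proved that the
module is simple for generic $\lambda$ (see \cite[\S3]{She22}), and he
conjectures an exact criterion in \cite{She25}, which we do not settle. The
pair $(\mf{gl},\mf{osp})$ is studied in detail by Sergeev and Veselov
\cite{SV}. The argument for necessity is the classical algebraic one; compare
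\cite[Proposition 5.5]{SV} and \cite[\S3]{She25}.

Theorem B could also be deduced from the Harish-Chandra isomorphism of
Alldridge \cite{All} and Reif--Sahi--Serganova--Sherman \cite{RSSS}. This is a
much deeper result, resting on the super Chevalley restriction theorem, and we
do not use it. Our direct proof borrows two ideas from category $\mathcal O$:
the leading term argument of Shapovalov \cite{Sha} and Kac--Kazhdan \cite{KK},
and the reduction to codimension one of Soergel \cite{Soe} and Fiebig
\cite{Fie}.

\bigskip\noindent
Section \ref{sec:pre} fixes notation, and Section \ref{sec:main} states the
theorem. Necessity is proved in Section \ref{sec:nec}. Sufficiency is proved,
under somewhat weaker hypotheses, in Section \ref{sec:suff}. Section
\ref{sec:example} contains the counterexample.

\section{Preliminaries}\label{sec:pre}

\subsection{Symmetric superpairs}

The setting is that of \cite[\S2]{AS}. Thus, $\g$ is a finite-dimensional
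contragredient complex Lie superalgebra, $\theta$ is an involution with fixed
algebra $\mf k$, and $b$ is a non-degenerate even supersymmetric form,
invariant under $\g$ and $\theta$. The pair is of even type, with even Cartan
subspace $\mf a$ and restricted roots $\Sigma$, so that
\[
  \g=\mf m\oplus\mf a\oplus\bigoplus\nolimits_{\alpha\in\Sigma}\g^\alpha,
  \qquad\mf m\defi\mf z_{\mf k}(\mf a),\qquad\theta(\g^\alpha)=\g^{-\alpha}.
\]
For $\mu\in\mf a^*$, define $h_\mu\in\mf a$ by $b(h_\mu,\cdot)=\mu$, and let
$\Dual\mu\nu\defi\mu(h_\nu)$. A root $\alpha$ is \emph{even} if
$\g^\alpha_\ev\neq0$, \emph{odd} if $\g^\alpha_\odd\neq0$, and
\emph{indivisible} if $\frac\alpha2\notin\Sigma$. We put
\[
  m_\alpha\defi\dim\g^\alpha_\ev-\dim\g^\alpha_\odd,\qquad
  d_\alpha\defi\tfrac12m_\alpha+m_{2\alpha},\qquad
  \mu_\alpha\defi\Dual\mu\alpha/\Dual\alpha\alpha,
\]
the last for anisotropic $\alpha$. By convention, $0\in\N$.

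A \emph{positive system} is a set
$\Phi=\{\alpha\in\Sigma\mid\ell(\alpha)>0\}$, where $\ell:\Z\Sigma\to\R$ is
additive and vanishes on no root. Let
$\mf n_\Phi\defi\bigoplus_{\alpha\in\Phi}\g^\alpha$ and
$\vrho_\Phi\defi\frac12\sum_{\alpha\in\Phi}m_\alpha\alpha$. Then
$\g=\mf k\oplus\mf a\oplus\mf n_\Phi$. We fix one positive system $\Sigma^+$,
for which the index $\Phi$ is dropped, and let $\bar{\mf n}\defi\theta(\mf n)$.

The supergroup $G$ is given by a pair $(\g,G_0)$, where $G_0=K_0AN_0$ is a
non-compact global \emph{cs} form with global Iwasawa decomposition. The
subsupergroups $K$, $N$, and $M$ correspond to $(\mf k,K_0)$, $(\mf n,N_0)$,
and $(\mf m,M_0)$, where $M_0\defi Z_{K_0}(\mf a)$. By definition, $K_0$ and
$N_0$ are connected, so $V^K=V^{\mf k}$ and $V^N=V^{\mf n}$ for any
finite-dimensional representation $V$.

\subsection{Restricted roots}\label{ss:roots}

We take the following from \cite[\S2.2, \S2.5]{She25}.
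\begin{itemize}
\item[(R1)] The simple roots of any positive system are linearly independent.
\item[(R2)] If $\alpha\in\Sigma$ is indivisible, then
  $\Sigma\cap\C\alpha\subseteq\{\pm\alpha,\pm2\alpha\}$ and
  $\g^{2\alpha}_\odd=0$.
\end{itemize}
An indivisible root defines a wall of some chamber, so it is simple for some
positive system. By (R1), it does not lie in $2\Z\Sigma$.

The even roots form the restricted root system $\Sigma_\ev$ of $G_0$. Its Weyl
group $W$ is realised in $K_0$, so it preserves $\Sigma$, the multiplicities,
and the form. For $\gamma\in\Sigma_\ev$, the Lie algebra of $G_0$ contains an
$\mf{sl}(2)$-triple $(x,H_\gamma,-\theta x)$ with $x\in\g^\gamma_\ev$. Since
$[x,\theta x]=b(x,\theta x)h_\gamma$, the root $\gamma$ is anisotropic, and
$\mu(H_\gamma)=2\mu_\gamma$. In particular, $2\beta_\gamma\in\Z$ for all
$\beta\in\Sigma$. The element $\exp\pi(x+\theta x)\in K_0$ acts as
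$\exp(\pi iH_\gamma)$ in every finite-dimensional representation, so it lies
in $M_0$. Hence, in such a representation,
\begin{equation}\label{eq:integral}
  \text{the $\mf a$-weight $\lambda$ of an $M_0$-fixed vector has }
  \lambda_\gamma\in\Z\text{ for all }\gamma\in\Sigma_\ev.
\end{equation}

An indivisible root $\alpha$ is \emph{regular} if $\alpha$ or $2\alpha$ is
even. In this case, we set $\tilde\alpha\defi2\alpha$ if this is a root, and
$\tilde\alpha\defi\alpha$ otherwise, so that $\tilde\alpha\in\Sigma_\ev$. We
call $\alpha$ \emph{principal} if $\alpha$ or $2\alpha$ is simple in
$\Sigma_\ev\cap\Sigma^+$. The indivisible roots which are not regular are
\emph{singular}. For these, $2\alpha\notin\Sigma$, and $\g^\alpha$ is purely
odd with symplectic form $b(\theta\cdot,\cdot)$. We write
$\dim\g^\alpha=2n_\alpha$, so that $d_\alpha=-n_\alpha$.

If $\alpha$ is simple in $\Phi$, then
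$\mf u_\alpha\defi\bigoplus_{\beta\in\Phi\setminus\C\alpha}\g^\beta$ is
normalised by $\g^{\pm\alpha}$ and $\g^{\pm2\alpha}$. The next lemma is known;
the supertrace argument is also used in \cite[\S2]{RSSS}.

\begin{lem}\label{lmm:rho}
If $\alpha$ is simple in $\Phi$, then
$\Dual{\vrho_\Phi}\alpha=d_\alpha\Dual\alpha\alpha$.
\end{lem}

\begin{proof}
For homogeneous $x\in\g^\alpha$ and $y\in\g^{-\alpha}$ with $b(x,y)=1$, we have
$2h_\alpha=[x,y]-[\theta x,\theta y]$. So the supertrace of $h_\alpha$ on
$\mf u_\alpha$, which is $2\Dual{\vrho_\Phi-d_\alpha\alpha}\alpha$, vanishes.
\end{proof}

\subsection{Formal superfunctions}\label{ss:functions}

Let $\mathcal C$ be the space of linear forms on $\U(\g)$ which vanish on
$\mf k\,\U(\g)$. It is a $\g$-module under $(xf)(u)\defi f(ux)$. By the
Poincar\'e--Birkhoff--Witt (PBW) theorem, restriction identifies $\mathcal C$
with the dual of $\U(\mf a\oplus\mf n_\Phi)$. For $\mu\in\mf a^*$, let
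$f^\Phi_\mu\in\mathcal C$ correspond to the character which is $\mu$ on $\mf a$
and zero on $\mf n_\Phi$. Then
\begin{equation}\label{eq:unique}
  f\in\mathcal C\text{ is $\mf n_\Phi$-invariant of weight }\mu
  \quad\Longleftrightarrow\quad f=f(1)f_\mu^\Phi.
\end{equation}
Applied to $xf_\mu^\Phi$ for $x\in\mf m$, this gives $\mf mf^\Phi_\mu=0$. Thus,
\[
  V(\mu)\defi\U(\g)f_\mu
\]
is a quotient of $\U(\g)\otimes_{\U(\mf m\oplus\mf a\oplus\mf n)}\C_\mu$. Both
modules have the same unique simple quotient, denoted by $L(\mu)$.

\section{Formulation of the theorem}\label{sec:main}

\begin{defin}\label{dfn:high}
Let $\lambda\in\mf a^*$ and $\nu\defi\lambda+\vrho$. Then $\lambda$ is
\emph{high enough} if $\Dual\nu\beta>0$ for all isotropic $\beta\in\Sigma^+$,
and if
\[
  \nu_\alpha+\tfrac12m_\alpha+m_{2\alpha}>0\quad\text{and}\quad
  \nu_\alpha+\tfrac12m_\alpha+1>0
\]
for all odd anisotropic indivisible $\alpha\in\Sigma^+$.
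\end{defin}

Highest weights refer to a Borel subalgebra containing $\mf a\oplus\mf n$. We
use the same letter for a highest weight and its restriction to $\mf a$. A
representation $V$ is \emph{spherical} if $V^K\neq0$.

\begin{theo}\label{thm:main}
Let $V$ be a finite-dimensional irreducible $G$-representation with highest
weight $\lambda$.
\begin{enumerate}
\item If $V$ is spherical, then $V^K$ and $V^N$ are isomorphic one-dimensional
  trivial $M$-representations.
\item If $M$ acts trivially on $V^N$ and $\lambda$ is high enough, then $V$ is
  spherical.
\end{enumerate}
\end{theo}

\begin{rema}\label{rm:shift}
The proof in \cite{AS} requires $c(\lambda+\vrho)\neq0$. In the formula for
this quantity \cite[Theorem 4.5]{AS}, an isotropic root $\beta$ contributes a
power of $\Dual\nu\beta$. An anisotropic root contributes two $\Gamma$ factors
to the denominator, whose arguments are half the two expressions in Definition
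\ref{dfn:high}. In \cite[Corollary 4.6, Definition 2.2]{AS}, these three
expressions have become
\begin{equation}\label{eq:printed}
  \Dual\lambda\beta,\qquad\lambda_\alpha+m_\alpha+2m_{2\alpha},\qquad
  \lambda_\alpha+m_\alpha+m_{2\alpha}+1.
\end{equation}
This amounts to applying Lemma \ref{lmm:rho} to roots which need not be simple.
Undoing this substitution is the only change we make to the theorem.
\end{rema}

\section{Sphericity implies $M$-invariance}\label{sec:nec}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
The module $V$ is a sum of $\mf a$-weight spaces $V_\mu$ with
$\mu\in\lambda-\N\Sigma^+$. A non-zero homogeneous $\mf n$-invariant vector of
weight $\mu$ generates a submodule with weights in $\mu-\N\Sigma^+$. As $V$ is
simple, it follows that $V^N=V_\lambda$. The projection $p:V\to V_\lambda$
along the other weight spaces is even and $M$-equivariant, and it kills
$\bar{\mf n}V$.

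Let $v\in V^K$ be non-zero and homogeneous. Since
$\g=\bar{\mf n}\oplus\mf a\oplus\mf k$, we have
$V=\U(\bar{\mf n})\U(\mf a)v$. Applying $p$ gives $V_\lambda=\C p(v)$. Hence,
$V_\lambda$ is a line, and $p:V^K\to V_\lambda$ is an isomorphism.
\end{proof}

\section{$M$-invariance implies sphericity for high enough weights}
\label{sec:suff}

\begin{defin}\label{dfn:typical}
We call $\nu\in\mf a^*$ \emph{$\Sigma$-typical} if
$\Dual{\nu\pm l\alpha}\alpha\neq0$ for all singular $\alpha$ and all
$l=1,\dots,n_\alpha$. This condition is $W$-invariant.
\end{defin}

If $\lambda$ is high enough, then every singular $\alpha\in\Sigma^+$ is either
isotropic with $\Dual{\lambda+\vrho}\alpha>0$, or anisotropic with
$(\lambda+\vrho)_\alpha>n_\alpha$. So the following contains Theorem
\ref{thm:main} (2).

\begin{prop}\label{pro:suff}
Let $V$ be as in Theorem \ref{thm:main}, with $M$ acting trivially on $V^N$.
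Assume that $\nu\defi\lambda+\vrho$ is $\Sigma$-typical, and that
$\nu_\alpha+d_\alpha>0$ for all odd regular $\alpha\in\Sigma^+$. Then $V$ is
spherical.
\end{prop}

We derive this at once from two statements, which are proved in Subsections
\ref{ss:linkage} and \ref{ss:walls}, respectively. In both,
$\lambda\in\mf a^*$ is any weight for which $\lambda+\vrho$ is
$\Sigma$-typical.

\begin{theo}\label{thm:linkage}
If $f_\mu\in V(\lambda)$, then $\mu+\vrho\in W(\lambda+\vrho)$.
\end{theo}

For regular $\alpha$, call a module \emph{$\alpha$-finite} if every
$y\in\g_\ev^{-\tilde\alpha}$ acts locally nilpotently.

\begin{prop}\label{pro:finite}
Let $\alpha$ be principal.
\begin{enumerate}
\item If some non-zero quotient of $V(\lambda)$ is $\alpha$-finite, then
  $(\lambda+\vrho)_\alpha\geqslant d_\alpha$.
\item If $(\lambda+\vrho)_\alpha\geqslant d_\alpha$ and
  $\lambda_{\tilde\alpha}\in\Z$, then $V(\lambda)$ is $\alpha$-finite.
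\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition \ref{pro:suff}]
Up to parity, $V=L(\lambda)$ is a finite-dimensional quotient of $V(\lambda)$.
Let $\alpha$ be principal. By Proposition \ref{pro:finite} and
\eqref{eq:integral}, $\nu_\alpha\geqslant d_\alpha$ and $V(\lambda)$ is
$\alpha$-finite. Moreover, $\nu_\alpha>0$: this is clear if $d_\alpha>0$, and
otherwise $\alpha$ is odd, so that $\nu_\alpha>-d_\alpha\geqslant0$. Thus,
$\nu$ is positive on the simple coroots of $\Sigma_\ev$, and hence on all
positive coroots. As $d_\beta>0$ unless $\beta$ is odd, we conclude that
\begin{equation}\label{eq:dominant}
  \nu_\beta+d_\beta>0\quad\text{for all regular }\beta\in\Sigma^+.
\end{equation}

We claim that $V(\lambda)$ is simple. Any non-zero submodule has a non-zero
$\mf n$-invariant weight vector, so by \eqref{eq:unique}, it contains some
$f_\mu$. By Theorem \ref{thm:linkage}, $\mu+\vrho=w\nu$ for some $w\in W$.
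Suppose that $w\neq1$. Then there is a principal $\alpha$ with
$\beta\defi-w^{-1}\alpha\in\Sigma^+$. The submodule $V(\mu)\subseteq V(\lambda)$
is $\alpha$-finite, and $w\nu$ is $\Sigma$-typical. So Proposition
\ref{pro:finite} (1) gives
\[
  -\nu_\beta=(w\nu)_\alpha\geqslant d_\alpha=d_\beta,
\]
contrary to \eqref{eq:dominant}. Hence, $\mu=\lambda$, which proves the claim.

Evaluation at $1$ is now a non-zero $\mf k$-invariant linear form on
$L(\lambda)=V(\lambda)$. The simple module $V^*$ contains a vector of weight
$-\lambda$ which is killed by $\mf m\oplus\bar{\mf n}$, so its twist by
$\theta$ is $L(\lambda)$, up to parity. The twist does not affect $\mf k$.
Therefore, $V^*$ carries a non-zero $\mf k$-invariant linear form, that is,
$V^K\neq0$.
\end{proof}

\subsection{Linkage}\label{ss:linkage}

We begin by making the action on $\mathcal C$ explicit. For $u\in\U(\mf n)$ and
$y\in\g$, commute $y$ to the left to obtain $uy=\sum_iy_iu_i$, where
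$u_i\in\U(\mf n)$, and each $y_i$ lies in $\mf m$, in $\mf a$, or in a root
space. Then
\[
  u\cdot_\mu y\defi\sum\nolimits_{y_i\in\mf a}\mu(y_i)u_i
  +\sum\nolimits_{y_i\in\mf n}y_iu_i
\]
is the action on the right Verma module
$\C_\mu\otimes_{\U(\mf m\oplus\mf a\oplus\bar{\mf n})}\U(\g)=\U(\mf n)$. Let
$P$ be the direct sum of the duals of the finite-dimensional weight spaces
$\U(\mf n)_\kappa$. Write $P_\mu$ for $P$ with the action
$(yp)(u)\defi p(u\cdot_\mu y)$. As on the Verma module, the Casimir element
$\Omega$ of $b$ acts on $P_\mu$ by the scalar $\Dual{\mu+2\vrho}\mu$.

Regard $a\in\U(\mf a)$ as a polynomial on $\mf a^*$, and define
$\mu\otimes p\in\mathcal C$ by $(\mu\otimes p)(au)\defi a(\mu)p(u)$. The sum of
the spaces $\mu\otimes P$ is direct, and $f_\mu=\mu\otimes p_0$, where $p_0$ is
the counit. Modulo $\mf k\,\U(\g)$, we have $az\equiv0$ for $z\in\mf m$, and
\[
  az=z\,a(\cdot-\beta)\equiv-\theta(z)\,a(\cdot-\beta)
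  =-a(\cdot-2\beta)\,\theta(z)\quad\text{for }z\in\g^{-\beta},\ \beta\in\Sigma^+.
\]
Evaluating $\mu\otimes p$ on $auy=\sum_iay_iu_i$, we find
\begin{equation}\label{eq:action}
  y(\mu\otimes p)=\mu\otimes yp
  +\sum\nolimits_{\beta\in\Sigma^+}(\mu-2\beta)\otimes\sigma_\beta(y)p.
\end{equation}
Here, $yp$ is taken in $P_\mu$, and
$(\sigma_\beta(y)p)(u)\defi-\sum_{y_i\in\g^{-\beta}}p(\theta(y_i)u_i)$ does not
depend on $\mu$.

\begin{lem}\label{lmm:leading}
Let $\mu,\xi,\kappa\in\mf a^*$. Assume that for infinitely many $s\in\C$, there
is a non-zero $\g$-linear map $P_{\mu+s\xi}\to P_{\mu+s\xi-\kappa}$. Then
$\kappa$ is a weight of the supersymmetric algebra $S(\mf n^\xi)$, where
$\mf n^\xi$ is the sum of the $\g^\beta\subseteq\mf n$ with $\Dual\xi\beta=0$.
\end{lem}

\begin{proof}
Let $T$ be such a map. The linear form $p\mapsto(Tp)(1)$ is non-zero, because
$(Tp)(u')=(T(u'p))(1)$ for $u'\in\U(\mf n)$. For reasons of weight, it is the
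evaluation at some $u\in\U(\mf n)_\kappa$. It vanishes on
$\bar{\mf n}P_{\mu+s\xi}$, so
\[
  0=u\cdot_{\mu+s\xi}y=u\cdot_\mu y+sB_yu\quad\text{for all }y\in\bar{\mf n},
  \qquad B_yu\defi\sum\nolimits_{y_i\in\mf a}\xi(y_i)u_i.
\]
This linear system on $\U(\mf n)_\kappa$ has a non-zero solution for infinitely
many $s$, so its maximal minors vanish identically in $s$. Taking their top
coefficients, we find a non-zero $u\in\U(\mf n)_\kappa$ which is killed by all
$B_y$.

For $y\in\g^{-\beta}$, the operator $B_y$ lowers the PBW filtration by one. On
$S(\mf n)$, it induces the right superderivation which sends $x\in\mf n$ to
$b(h_\xi,[x,y])=\Dual\xi\beta b(x,y)$. So the symbol of $u$ is killed by all
partial derivatives with respect to variables in $\g^\beta$,
$\Dual\xi\beta\neq0$. It therefore lies in $S(\mf n^\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linkage}]
By \eqref{eq:action}, $\lambda-\mu\in2\N\Sigma^+$. Let $\ell$ define
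$\Sigma^+$. List the $\eta\in2\N\Sigma^+$ with
$\ell(\eta)\leqslant\ell(\lambda-\mu)$ as $0=\eta_0,\dots,\eta_n=\lambda-\mu$,
with $\ell$ non-decreasing. Put $\nu_i\defi\lambda+\vrho-\eta_i$ and
$I\defi\{i\mid\nu_i\in W\nu_0\}$. We have to show that $n\in I$.

For $t\in\mf a^*$, let $E_t$ be the quotient of the module
$\bigoplus_{\eta\in2\N\Sigma^+}(\lambda+t-\eta)\otimes P$ by the summands not
on our list. As a vector space, $E_t=P^{n+1}$, and its decomposition into
finite-dimensional weight spaces is independent of $t$. By \eqref{eq:action},
$\g$ acts by lower triangular block matrices, polynomial in $t$, with the
$P_{\lambda+t-\eta_i}$ on the diagonal. The diagonal blocks of $\Omega$ are
scalars $c_i(t)$, and
\begin{equation}\label{eq:difference}
  c_i(t)-c_j(t)=\Dual{\nu_i-\nu_j}{\nu_i+\nu_j+2t}.
\end{equation}
Thus, $\prod_i(\Omega-c_i)=0$, and the $c_i$ are distinct polynomials. The
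eigenprojections
\[
  e_i(t)\defi\prod\nolimits_{j\neq i}\frac{\Omega-c_j(t)}{c_i(t)-c_j(t)}
\]
are $\g$-endomorphisms of $E_t$, rational in $t$.

We claim that $e\defi\sum_{i\in I}e_i$ is regular at $t=0$. Granting this,
write $f_\mu=uf_\lambda$ with $u\in\U(\g)$. On $uf_{\lambda+t}$ and
$f_{\mu+t}$, the element $\Omega$ acts by $c_0(t)$ and $c_n(t)$, respectively.
If $n\notin I$, then for generic $t$, the operator $e(t)$ fixes the first of
these vectors and kills the second. At $t=0$, it both fixes and kills
$f_\mu\neq0$, which is absurd.

To prove the claim, it suffices by \eqref{eq:difference} to show that $e$ has
no pole along any linear hyperplane $H=\delta^\perp\subseteq\mf a^*$. Write
$i\sim j$ if $c_i=c_j$ on $H$. For $i\neq j$, this means that
\begin{equation}\label{eq:class}
  \nu_i-\nu_j\in\C\delta\quad\text{and}\quad\Dual{\nu_i+\nu_j}\delta=0.
\end{equation}
If $\delta$ is anisotropic, then $\nu_j$ is the reflection of $\nu_i$ in $H$,
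so classes have at most two elements. The sum of the $e_i$ over a class has no
pole along $H$: near a generic point of $H$, it is the Cauchy integral of the
resolvent of $\Omega$ over a fixed small circle. If $\C\delta$ contains an even
root, then $I$ is a union of classes, and we are done.

Assume then that $\C\delta$ contains no even root, and suppose that $e_i$ has a
pole of order $d>0$ along $H$ for some $i\in I$. The restriction $R(t)$ of
$\Dual\delta t^de_i(t)$ to $H$ is, for generic $t\in H$, a non-zero
$\g$-endomorphism of $E_t$. It is strictly lower triangular, since the diagonal
blocks of $e_i$ are constant. Choose a block $R_{kj}\not\equiv0$ with $k-j>0$
minimal. By minimality, it is a $\g$-linear map
\[
  R_{kj}(t):P_{\lambda+t-\eta_j}\to P_{\lambda+t-\eta_k},
\]
and the relations $(\Omega-c_i)R=R(\Omega-c_i)=0$ give $j\sim i\sim k$.

Take $\xi\in H$ orthogonal to no root outside $\C\delta$, and apply Lemma
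\ref{lmm:leading} along the line with direction $\xi$ through a generic point
of $H$. It shows that $\nu_j-\nu_k=\eta_k-\eta_j\neq0$ is a weight of
$S(\mf n^\xi)$. So $\C\delta$ contains a positive root $\alpha$, necessarily
singular, and $S(\mf n^\xi)$ is the exterior algebra of $\g^\alpha$. As
$\eta_k-\eta_j\in2\Z\Sigma$ and $\alpha\notin2\Z\Sigma$, we get
$\nu_j-\nu_k=2l\alpha$ with $1\leqslant l\leqslant n_\alpha$ an integer. Now
\eqref{eq:class} reads
\[
  \Dual{\nu_j-l\alpha}\alpha=\Dual{\nu_k+l\alpha}\alpha=0.
\]
If $\alpha$ is anisotropic, then $i\in\{j,k\}$. If it is isotropic, then
$\Dual{\nu_i}\alpha=\Dual{\nu_j}\alpha=0$. In both cases, $\nu_i\in W\nu_0$
fails to be $\Sigma$-typical, a contradiction.
\end{proof}

\subsection{Crossing walls}\label{ss:walls}

To avoid signs, we compute with generalised points. For a Grassmann algebra
$\Lambda$ and a graded subspace $\mf v\subseteq\g$, let
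$\mf v(\Lambda)\defi(\Lambda\otimes\mf v)_\ev$. Then $\g(\Lambda)$ is an
ordinary Lie algebra over $\Lambda_\ev$. We extend $b$, $\theta$, and
$f_\mu^\Phi$ by $\Lambda$-linearity. Identities between series in $Y$ and $Z$
are meant degree by degree.

\begin{lem}\label{lmm:rank1}
Let $\alpha\in\Phi$, $f\defi f_\mu^\Phi$, $Y\in\g^{-\alpha}(\Lambda)$, and
$q\defi b(\theta Y,Y)$. Then
\begin{equation}\label{eq:Y}
  f(e^Y)=\sum_{j\geqslant0}\frac{(-q/2)^j}{j!}
  \prod_{i=0}^{j-1}\Dual{\mu-i\alpha}\alpha.
\end{equation}
If $\alpha$ is regular, and $b$ is scaled so that $\Dual\alpha\alpha=1$, then
for $Z\in\g^{-2\alpha}(\Lambda)$ and $r\defi b(\theta Z,Z)$,
\begin{equation}\label{eq:YZ}
  f(e^{Y+Z})=D^{\mu_\alpha/2},\qquad D\defi(1-\tfrac q2)^2-2r.
\end{equation}
\end{lem}

\begin{proof}
Let $X\defi\theta Y$ and $h\defi h_\alpha$. The bracket $[X,Y]$ has weight zero
and changes sign under $\theta$, so it lies in $\mf a(\Lambda)$ and equals
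$qh$. As $X+Y\in\mf k(\Lambda)$ and $Xf=0$, we have $f(Y)=0$ and
\[
  f(Y^{j+1})=-f(XY^j)=-jq\,\Dual{\mu-\tfrac{j-1}2\alpha}\alpha\,f(Y^{j-1}).
\]
This proves \eqref{eq:Y}.

For \eqref{eq:YZ}, note that $[Y,Z]=0$. Put $Y'\defi[X,Z]$,
$X'\defi\theta Y'=[Y,\theta Z]$, and $T\defi[Y,X']$. Since $b(Y,X')=0$, we have
$T\in\mf m(\Lambda)$, so $T=\theta T=[X,Y']$. The Jacobi identity and
$[\theta Z,Z]=2rh$ give, in turn,
\[
  [Y,Y']=2qZ,\qquad[Y,T]=3qY',\qquad[Z,X']=-2rY.
\]
For $g\defi e^{Y+Z}$, it follows that
\begin{align*}
  \Ad(g)(X+qh)&=X+\tfrac q2Y-Y',\\
  \Ad(g)X'&=X'+T+\tfrac{3q}2Y'-2rY+q^2Z.
\end{align*}
Let $F\defi f(g)$. Its Euler derivatives with respect to $Y$ and $Z$ are
$F_Y\defi f(Yg)$ and $F_Z\defi f(Zg)$. Since $X+Y$, $X'+Y'$, and $T$ lie in
$\mf k(\Lambda)$, we obtain
\begin{align*}
  \mu_\alpha qF&=f(g(X+qh))=-(1-\tfrac q2)F_Y-f(Y'g),\\
  0&=f(gX')=-(1-\tfrac{3q}2)f(Y'g)-2rF_Y+q^2F_Z.
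\end{align*}
Eliminating $f(Y'g)$ leaves
\[
  \bigl((1-\tfrac{3q}2)(1-\tfrac q2)-2r\bigr)F_Y+q^2F_Z
  +\mu_\alpha q(1-\tfrac{3q}2)F=0.
\]
This expresses each term of $F$ of positive degree in $Y$ by terms of lower
total degree. So it determines $F$ from $f(e^Z)$, which is
$(1-2r)^{\mu_\alpha/2}$ by \eqref{eq:Y}, applied to $2\alpha$. Finally,
$F=D^{\mu_\alpha/2}$ is a solution, as one sees by inserting
$F_Y=-\mu_\alpha q(1-\frac q2)F/D$ and $F_Z=-2\mu_\alpha rF/D$.
\end{proof}

\begin{lem}\label{lmm:walls}
Let $\alpha$ be simple in $\Phi$, and $f\defi f^\Phi_\mu$.
\begin{enumerate}
\item Let $\alpha$ be singular and
  $\Psi\defi(\Phi\setminus\{\alpha\})\cup\{-\alpha\}$. If
  $\nu\defi\mu+\vrho_\Phi$ is $\Sigma$-typical, then
  $\U(\g)f=\U(\g)f^\Psi_{\nu-\vrho_\Psi}$.
\item If $\alpha$ is regular and $\mu_{\tilde\alpha}\in\N$, then $\U(\g)f$ is
  $\alpha$-finite.
\end{enumerate}
\end{lem}

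\begin{proof}
(1) Let $n\defi n_\alpha$, and let $y_1,\dots,y_{2n}$ be a basis of
$\g^{-\alpha}$. The $y_i$ generate an exterior algebra, so
$f'\defi y_1\dotsm y_{2n}f$ is killed by
$\mf n_\Psi=\g^{-\alpha}\oplus\mf u_\alpha$. Its weight is
$\mu-2n\alpha=\nu-\vrho_\Psi$. Apply \eqref{eq:Y} to $Y=\sum_i\xi_iy_i$, where
the $\xi_i$ are free generators of $\Lambda$. Since $b(\theta\cdot,\cdot)$ is
symplectic, $q^n\neq0$. So the terms of degree $2n$ show that $f'(1)$ is a
non-zero multiple of
\[
  \prod\nolimits_{i=0}^{n-1}\Dual{\mu-i\alpha}\alpha
  =\prod\nolimits_{l=1}^n\Dual{\nu+l\alpha}\alpha\neq0,
\]
where Lemma \ref{lmm:rho} was used. By \eqref{eq:unique},
$f^\Psi_{\nu-\vrho_\Psi}\in\U(\g)f$. The other inclusion follows by exchanging
$\Phi$ and $\Psi$.

(2) Let $\bar{\mf n}_\alpha\defi\g^{-\alpha}\oplus\g^{-2\alpha}$. The series
\eqref{eq:YZ} is a polynomial in $q$ and $r$: either $\mu_\alpha\in2\N$, or
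$r=0$ and $\mu_\alpha\in\N$. Taking for $Y+Z$ sums of basis vectors with
independent coefficients, we see that $f$ vanishes on the symmetrisation of
$S^j(\bar{\mf n}_\alpha)$ for large $j$. Hence, it vanishes on all but finitely
many weight spaces of $\U(\bar{\mf n}_\alpha)$.

For $y\in\g_\ev^{-\tilde\alpha}$ and large $j$, the form $y^jf\in\mathcal C$
therefore vanishes on $\U(\bar{\mf n}_\alpha)$. It is an $\mf a$-weight vector
killed by $\mf u_\alpha$, and
$\U(\g)=\U(\mf k)\U(\bar{\mf n}_\alpha)\U(\mf a)\U(\mf u_\alpha)$. So $y^jf=0$.
As $\ad y$ is locally nilpotent on $\U(\g)$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:finite}]
The additive maps $\ell:\Z\Sigma\to\R$ which are positive on
$\Sigma_\ev\cap\Sigma^+$ form a convex cone. It has a facet on
$\ell(\alpha)=0$, and the only root hyperplanes which meet it are those of
singular roots. Move inside the cone, along a generic segment, from the chamber
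of $\Sigma^+$ towards this facet. We cross singular walls one at a time, and
arrive at a positive system $\Phi$ in which $\alpha$ is simple. By Lemma
\ref{lmm:walls} (1),
\[
  V(\lambda)=\U(\g)f^\Phi_\mu,\qquad
  \mu\defi\lambda+\vrho-\vrho_\Phi\in\lambda+2\Z\Sigma.
\]
Hence, $\mu_{\tilde\alpha}\in\lambda_{\tilde\alpha}+\Z$, and Lemma
\ref{lmm:rho} gives $\mu_\alpha=(\lambda+\vrho)_\alpha-d_\alpha$.

In a non-zero $\alpha$-finite quotient, the image of $f_\mu^\Phi$ is a highest
weight vector of a finite-dimensional module for the $\mf{sl}(2)$-triple of
$\tilde\alpha$. So $\mu_\alpha\geqslant0$, which is (1). Under the assumptions
of (2), we have $\mu_{\tilde\alpha}\in\N$, and Lemma \ref{lmm:walls} (2)
applies.
\end{proof}

\section{A non-spherical $\mf{gl}$ representation}\label{sec:example}

Let $\g=\mf{gl}^{1|4}$, with the supertrace form. It acts by superderivations
on $S(\C^{1|4})=\C[x,\xi_1,\dots,\xi_4]$, where $x$ is even and the $\xi_i$ are
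odd. Let $\mf k=\mf{osp}^{1|4}$ be the annihilator of
$Q\defi x^2+\xi_1\xi_2+\xi_3\xi_4$. This pair is of even type. Take
\[
  G_0=\R_{>0}\times\mathrm{Gl}(2,\mathbb H),\qquad K_0=\mathrm{USp}(4),\qquad
  \mf a=\{\diag(\eps\,|\,\delta_1,\delta_1,\delta_2,\delta_2)\}.
\]
The coordinates $\eps,\delta_1,\delta_2$ are orthogonal, with
$\Dual\eps\eps=1$ and $\Dual{\delta_j}{\delta_j}=-\frac12$. For the upper
triangular Borel subalgebra, $\Sigma^+$ consists of the purely even root
$\delta_1-\delta_2$, of multiplicity $4$, and the purely odd roots
$\alpha_j\defi\eps-\delta_j$, for which $m_{\alpha_j}=-2$ and
$\Dual{\alpha_j}{\alpha_j}=\frac12$. No root is isotropic.

\begin{prop}\label{pro:example}
The irreducible representation $V=S^3(\C^{1|4})$ has $M$ acting trivially on
$V^N$, and the quantities \eqref{eq:printed} are positive for all odd positive
roots. However, $V^K=0$.
\end{prop}

\begin{proof}
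We have $V^N=\C x^3$ and $\lambda=3\eps$. The group
$M=\mathrm{USp}(2)\times\mathrm{USp}(2)$ fixes $x$. Since
$\lambda_{\alpha_j}=6$, the last two quantities in \eqref{eq:printed} are $4$
and $5$, while the first does not occur.

The $\mf{sp}(4)$-invariants in $V$ are spanned by $x^3$ and $xQ$. The
superderivation $\xi_1\partial_x+2x\partial_{\xi_2}$ kills $Q$, so it lies in
$\mf k$. It maps $sx^3+txQ$ to $(3s+t)x^2\xi_1+t\xi_1\xi_3\xi_4$, which
vanishes only for $s=t=0$.
\end{proof}

\begin{rema}
Here, $\vrho=-2\eps+3\delta_1-\delta_2$, so $(d\eps+\vrho)_{\alpha_j}$ equals
$2d-1$ for $j=1$ and $2d-5$ for $j=2$. For $d=3$, the factor of
$c(\lambda+\vrho)$ belonging to the non-simple root $\alpha_2$ vanishes. For
$d\in\N$, the weight $d\eps$ is high enough in the sense of Definition
\ref{dfn:high} exactly when $d\geqslant4$. So this bound cannot be lowered.
\end{rema}

\end{document}
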